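\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Sph}{\mathbb{S}^{2n+1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip}

\title[Semiclassical measures on the CR sphere]{Semiclassical Measures of Eigenfunctions of the Kohn Laplacian and the sub-Laplacian on the CR sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all semiclassical measures of eigenfunctions of the Kohn Laplacian on $\mathbb{S}^{2n+1}$ for every $n\geq 1$, and of the sub-Laplacian for even $n$. Invariance under the classical dynamics is necessary but far from sufficient. An invariant probability measure has Fourier modes indexed by pairs $(m,l)$ of positive integers. It is a semiclassical measure if and only if the products $ml$ take at most two values and, when there are two, their product is not a square. For the sub-Laplacian with $n$ odd, we classify the measures with at most one value of $ml$ and reduce the remaining case to a condition on divisors. The proof combines superpositions of coherent states with Siegel's theorem on integral points and a family of eigenvalues built from Pell's equation.
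\end{abstract}
\maketitle

\section{Introduction}
This article is about the high-energy eigenfunctions of the operators
\begin{equation}\label{eq:operator}
\cL_\alpha\coloneqq-\Delta-T^2-2\alpha T,\qquad \alpha\in\mathbb{Z},\quad |\alpha|\leq n,
\end{equation}
on the unit sphere $\Sph\subset\mathbb{C}^{n+1}$, $n\geq1$. Here $\Delta$ is the round Laplacian and $Tu(z)\coloneqq-i\partial_s u(e^{is}z)|_{s=0}$. The operator $\cL_0$ is the sub-Laplacian of the standard CR structure, and $\cL_n$ is a constant multiple of the Kohn Laplacian $\overline{\partial}_b^{\,*}\overline{\partial}_b$ on functions. None of these operators is elliptic.

The space $L^2(\Sph)$ is the orthogonal sum of the spaces $\cH_{p,q}$, $p,q\geq0$, of harmonic polynomials that are homogeneous of degree $p$ in $z$ and of degree $q$ in $\overline z$ (see \cite{F72}). On $\cH_{p,q}$ we have $-\Delta=(p+q)(p+q+2n)$ and $T=p-q$, and therefore
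\begin{equation}\label{eq:xy}
\cL_\alpha+n^2-\alpha^2=xy,\qquad x\coloneqq 2p+n+\alpha,\quad y\coloneqq 2q+n-\alpha .
\end{equation}
For an integer $M\geq1$, the eigenspace with eigenvalue $M-n^2+\alpha^2$ is thus
\[
\cE(M)\coloneqq\bigoplus_{(p,q)\in\Lambda(M)}\cH_{p,q},\qquad \Lambda(M)\coloneqq\{(p,q)\mid xy=M\}.
\]

On the classical side, we identify the cosphere bundle $X\coloneqq S^*\Sph$ with the set of unit tangent vectors $(z,\zeta)$. In the coordinates $v\coloneqq(z-i\zeta)/2$ and $w\coloneqq(z+i\zeta)/2$,
\begin{equation}\label{eq:X}
X=\{(v,w)\in\mathbb{C}^{n+1}\times\mathbb{C}^{n+1}\mid \langle v,w\rangle=0,\ |v|^2+|w|^2=1\},
\end{equation}
where $\langle v,w\rangle=\sum v_k\overline{w}_k$. We put $\rho\coloneqq|v|^2\in[0,1]$. The torus $\mathbb{T}^2=(\mathbb{R}/2\pi\mathbb{Z})^2$, with normalized Haar measure $d\theta$, acts on $X$ by
\[
\Phi_\theta(v,w)\coloneqq(e^{i\theta_1}v,e^{-i\theta_2}w).
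\]
We check in Section \ref{sec:background} that
\begin{itemize}
\item the principal symbol of $\cL_\alpha$ equals $4\rho(1-\rho)$ on $X$, so the characteristic set is $\Sigma\coloneqq\{\rho=0\}\cup\{\rho=1\}$,
\item its Hamiltonian flow, the sub-Riemannian geodesic flow, is $G_t=\Phi_{(4t(1-\rho),\,4t\rho)}$, which fixes every point of $\Sigma$,
\item the Reeb flow $z\mapsto e^{is}z$ lifts to $\Phi_{(s,-s)}$.
\end{itemize}

An $L^2$-normalized sequence $u_j$ that tends weakly to zero is said to \emph{converge to} a probability measure $\mu$ on $X$ if
\[
\langle Au_j,u_j\rangle\xrightarrow{j\to\infty}\int_X\sigma(A)\,d\mu
\]
for every classical pseudodifferential operator $A$ of order zero, where $\sigma(A)$ is the principal symbol. When $u_j\in\cE(M_j)$ and $M_j\to\infty$, we call $\mu$ a \emph{semiclassical measure} of $\cL_\alpha$. Such measures are also known as quantum limits. We write $\mu(a)$ for $\int a\,d\mu$.

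\subsection{Statement of Results}
Every $\xi\in X$ can be written as $\xi=(\sqrt r\,e,\sqrt{1-r}\,f)$, where $r=\rho(\xi)$ and $e,f\in\mathbb{C}^{n+1}$ are orthonormal. To such a pair we attach the coherent states
\[
\Psi_{p,q}(z)\coloneqq C_{p,q}\,\langle z,e\rangle^p\,\overline{\langle z,f\rangle}^{\,q}\in\cH_{p,q},
\]
with $C_{p,q}>0$ chosen so that $\lVert\Psi_{p,q}\rVert_{L^2}=1$. For integers $m,l\geq1$ and $c\in[0,1]$, we define probability measures on the $\mathbb{T}^2$-orbit of $\xi$ by
\[
\lambda_\xi(a)\coloneqq\int_{\mathbb{T}^2}a(\Phi_\theta\xi)\,d\theta,\qquad
\lambda_{\xi,c}^{m,l}(a)\coloneqq\int_{\mathbb{T}^2}a(\Phi_\theta\xi)\big(1+c\cos(m\theta_1-l\theta_2)\big)\,d\theta .
\]

\begin{theo}\label{theo:1}
Let $\xi,r,e,f$ be as above, and suppose that $p_j+q_j\to\infty$ and $p_j/(p_j+q_j)\to r$. Then $\Psi_{p_j,q_j}$ converges to $\lambda_\xi$. If $0<r<1$, then for all $m,l\geq1$ and $\beta\in[0,\pi/4]$ the sequence
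\[
\cos\beta\;\Psi_{p_j,q_j}+\sin\beta\;\Psi_{p_j+m,\,q_j-l}
\]
converges to $\lambda_{\xi,c}^{m,l}$ with $c=\sin2\beta$.
\end{theo}

These measures are the building blocks of the classification. To state it, we define for $(m,l)\in\mathbb{Z}^2$ the Fourier components of a bounded Borel function $a$ and of a finite measure $\mu$ on $X$:
\begin{equation}\label{eq:fourier}
a_{m,l}\coloneqq\int_{\mathbb{T}^2}e^{-i(m\theta_1-l\theta_2)}\,a\circ\Phi_\theta\,d\theta,\qquad \mu_{m,l}(a)\coloneqq\mu(a_{m,l}).
\end{equation}

\begin{defn}
A probability measure $\mu$ on $X$ is \emph{admissible} if it is invariant under $G_t$ and its restriction to $\Sigma$ is invariant under the Reeb flow. Its set of \emph{resonances} is
\[
\cR(\mu)\coloneqq\{(m,l)\mid m,l\geq1,\ \mu_{m,l}\neq0\},
\]
and its \emph{levels} are the distinct values of $ml$ for $(m,l)\in\cR(\mu)$.
\end{defn}

Our main result covers the Kohn Laplacian in every dimension and the sub-Laplacian on $\mathbb{S}^5,\mathbb{S}^9,\mathbb{S}^{13},\ldots$

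\begin{theo}\label{theo:2}
Let $n+\alpha$ be even. A probability measure $\mu$ on $X$ is a semiclassical measure of $\cL_\alpha$ if and only if it is admissible and one of the following holds:
\begin{enumerate}
\item $\mu$ has at most one level;
\item $\mu$ has exactly two levels $\kappa_1,\kappa_2$, and $\kappa_1\kappa_2$ is not a perfect square.
\end{enumerate}
\end{theo}

When $n+\alpha$ is odd, the factors $x,y$ in \eqref{eq:xy} are odd, which creates further restrictions. We say that $(m,l)$ \emph{occurs at} $M$ if $\Lambda(M)$ contains both $(p,q)$ and $(p+m,q-l)$ for some $p,q$. Given an admissible $\mu$, consider the following conditions on a sequence of integers $M_j\to\infty$.
\begin{itemize}
\item[(A)] Each $(m,l)\in\cR(\mu)$ occurs at $M_j$ for all large $j$.
\item[(B)] For each $r\in\rho(\operatorname{supp}\mu)$, the distance from $r$ to $\{p/(p+q)\mid(p,q)\in\Lambda(M_j)\}$ tends to zero.
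\end{itemize}
We call $(m,l)$ \emph{balanced} if $m$ and $l$ are divisible by exactly the same power of $2$.

\begin{theo}\label{theo:3}
Let $n+\alpha$ be odd. A probability measure $\mu$ on $X$ is a semiclassical measure of $\cL_\alpha$ if and only if it is admissible, all of its resonances are balanced, and one of the following holds:
\begin{enumerate}
\item $\mu$ has at most one level;
\item $\mu$ has exactly two levels, their product is not a perfect square, and some sequence $M_j\to\infty$ satisfies \textup{(A)} and \textup{(B)}.
\end{enumerate}
\end{theo}

\begin{rem}
The following consequences hold for every $n$ and $\alpha$, in particular for the sub-Laplacian on $\mathbb{S}^3$.

(i) Every $\mathbb{T}^2$-invariant probability measure is a semiclassical measure, since it has no levels. Its mass may be divided in any way between $\Sigma$ and $X\setminus\Sigma$.

(ii) Some semiclassical measures are not Reeb invariant. An example is $\lambda_{\xi,1}^{1,1}$ with $\rho(\xi)=1/2$.

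(iii) The set of semiclassical measures is not convex. For $\rho(\xi)=1/2$ it contains $\lambda^{1,1}_{\xi,1}$ and $\lambda^{3,3}_{\xi,1}$, but their average has levels $1$ and $9$.

(iv) No semiclassical measure charges an orbit of $G_t$ in $X\setminus\Sigma$, although every orbit with $\rho\in\mathbb{Q}$ is closed. Indeed, a semiclassical measure has finitely many Fourier components by Lemma \ref{lem:fourier} below. Its restriction to a two-dimensional $\mathbb{T}^2$-orbit therefore has a trigonometric polynomial as its density.
\end{rem}

\begin{rem}\label{rem:odd}
Conditions (A) and (B) cannot simply be removed from Theorem \ref{theo:3}. For instance, the levels $1$ and $3$ never appear together when $n+\alpha$ is odd. By \eqref{eq:square} below, they would force $M+1$ and $3(M+3)$ to be even squares, which is impossible modulo $4$. We show in Remark \ref{rem:pell} that, for two levels whose product is not a square, a sequence satisfying (A) exists as soon as the resonances occur together at a single $M$. We are not able to make (B) explicit in this two-level case. This is the one point at which our description stops at an arithmetic criterion.
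\end{rem}

The analytic part of the proof follows the scheme of Jakobson and Zelditch \cite{JZ99}: extremal measures are realized by coherent states, these states are superposed, and a weak-* limit is taken. The additional difficulty here is that states with different values of $\rho$ can be superposed only if they share an eigenvalue. We therefore need single integers $M$ that carry all the resonances of $\mu$ and also have factorizations of nearly every shape. Lemma \ref{lem:obstruction} limits the possible resonances, and Lemma \ref{lem:construction} constructs the integers.

For elliptic operators, the full set of semiclassical measures is known in a few highly symmetric cases. It consists of all invariant measures on round spheres \cite{JZ99}, on compact rank-one symmetric spaces \cite{M08}, and on spherical space forms \cite{AM10}. The closest precedent for our restriction on levels is Jakobson's theorem \cite{J97} that the nonzero frequencies of a limit density on the square two-torus lie on at most two circles. Its proof rests on the finiteness of the solutions of simultaneous Pell equations, and Lemma \ref{lem:obstruction} is the analogue of that argument for a hyperbola. Close lattice points on hyperbolas have also been studied through Pell equations by Chan \cite{C14}.

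The study of quantum limits of sub-Laplacians was begun by Colin de Verdi\`ere, Hillairet, and Tr\'elat \cite{CHT18}. On closed contact three-manifolds they proved the two invariance properties that we call admissibility \cite[Theorem B]{CHT18}, and they computed examples on the flat Heisenberg quotient. Letrouit \cite{L20} obtained invariance properties of the characteristic part of quantum limits on products of Heisenberg quotients. He realized a family of invariant measures and left the full converse open. Finer invariance properties for perturbed contact sub-Laplacians are proved in \cite{AR23,R23}.

To our knowledge, Theorem \ref{theo:2} is the first determination of all semiclassical measures, both on and off the characteristic set, for a non-elliptic sub-Laplacian or a Kohn Laplacian. Theorem \ref{theo:3} shows that on $\mathbb{S}^3$ the converse of \cite[Theorem B(1)]{CHT18} holds for measures carried by $\Sigma$ and fails in general.

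\subsection{Future Work}
It remains to decide whether, in case (2) of Theorem \ref{theo:3}, a sequence satisfying (A) can always be replaced by one that also satisfies (B) for every $r\in[0,1]$. This is a question about the divisors of the terms of linear recurrence sequences. It would also be interesting to treat the flat Heisenberg quotient, whose spectrum is likewise governed by factorizations.

\subsection{Background: The Classical and Quantum Torus Actions}\label{sec:background}
We collect here the facts about $\Phi_\theta$ and its quantization that the proofs use.

\subsubsection{The Classical Torus Action}
A unit tangent vector is a pair $(z,\zeta)$ with $|z|=|\zeta|=1$ and $\Re\langle\zeta,z\rangle=0$. The principal symbol of $T$ is $\tau\coloneqq\Im\langle\zeta,z\rangle$. Expanding the definitions of $v$ and $w$ gives
\[
\langle v,w\rangle=0,\qquad |v|^2=\frac{1+\tau}{2},\qquad |w|^2=\frac{1-\tau}{2}.
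\]
The inverse map is $z=v+w$, $\zeta=i(v-w)$, which proves \eqref{eq:X}.

Since $z\cos t+\zeta\sin t=e^{it}v+e^{-it}w$, the Hamiltonian flow of $|\zeta|$ is $\Phi_{(t,t)}$ on $X$. The flow of $\tau$ is the lifted Reeb flow $\Phi_{(s,-s)}$. Hence $(|\zeta|+\tau)/2$ and $(|\zeta|-\tau)/2$ generate the rotations in $\theta_1$ and $\theta_2$, and on $X$ they equal $\rho$ and $1-\rho$. The principal symbol $|\zeta|^2-\tau^2$ of $\cL_\alpha$ is four times their product, which gives the formula for $G_t$. The action $\Phi$ is free on $X\setminus\Sigma$. On each component of $\Sigma$ it reduces to the Reeb flow.

For continuous $a$, the numbers $\mu_{m,l}(a)$ are the Fourier coefficients of the continuous function $\theta\mapsto\mu(a\circ\Phi_\theta)$. So $\mu$ is $\mathbb{T}^2$-invariant exactly when $\mu_{m,l}=0$ for all $(m,l)\neq(0,0)$, and $\mu=\sum\mu_{m,l}$ whenever this sum is finite. Note also that
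\begin{equation}\label{eq:equivariant}
a_{m,l}\circ\Phi_\theta=e^{i(m\theta_1-l\theta_2)}a_{m,l},\qquad (ba)_{m,l}=b\,a_{m,l}\quad\text{if $b$ is $\mathbb{T}^2$-invariant}.
\end{equation}

\begin{lem}\label{lem:fourier}
Let $\mu$ be a $G_t$-invariant probability measure. If $ml>0$, then $\mu_{m,l}$ is carried by $\{\rho=m/(m+l)\}$. Moreover, $\mu$ is admissible if and only if $\mu_{m,l}=0$ for all $(m,l)\neq(0,0)$ with $ml\leq0$.
\end{lem}
\begin{proof}
By \eqref{eq:equivariant} and invariance, $e^{4it(m(1-\rho)-l\rho)}\mu_{m,l}=\mu_{m,l}$ for all $t$. Thus $\mu_{m,l}$ is carried by $\{m(1-\rho)=l\rho\}$. For $(m,l)\neq(0,0)$, this set is empty if $ml<0$, lies in $\Sigma$ if $ml=0$, and is disjoint from $\Sigma$ if $ml>0$. The Fourier components of $\mu|_\Sigma$ are the restrictions $\mu_{m,l}|_\Sigma$. Since Reeb invariance and $\mathbb{T}^2$-invariance agree on $\Sigma$, the second assertion follows.
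\end{proof}

\subsubsection{The Quantum Torus Action}
The operator $N\coloneqq\sqrt{-\Delta+n^2}-n$ is a classical pseudodifferential operator with principal symbol $|\zeta|$, and it equals $p+q$ on $\cH_{p,q}$. Put
\[
P\coloneqq\frac{N+T}{2},\qquad Q\coloneqq\frac{N-T}{2},\qquad U_\theta\coloneqq e^{-i(\theta_1P+\theta_2Q)}.
\]
Then $U_\theta=e^{-i(p\theta_1+q\theta_2)}$ on $\cH_{p,q}$. As $U_\theta$ is a half-wave propagator composed with a rotation, Egorov's theorem \cite[Chapter 7, \S8]{T11} shows that, for $A$ of order zero, $U_\theta^*AU_\theta$ is again of order zero and
\begin{equation}\label{eq:egorov}
\sigma(U_\theta^*AU_\theta)=\sigma(A)\circ\Phi_\theta .
\end{equation}

Every normalized sequence that tends weakly to zero has a subsequence converging to a probability measure \cite{G91}. If $u_j$ converges to $\mu$, then applying the definition to $A^*A$ gives
\begin{equation}\label{eq:norm}
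\lVert Au_j\rVert^2\to\int_X|\sigma(A)|^2\,d\mu .
\end{equation}
On $\Lambda(M)$ we have $2(p+q+n)=x+y\geq2\sqrt M$. Hence normalized sequences $u_j\in\cE(M_j)$ with $M_j\to\infty$ do tend weakly to zero.

Finally, the set of semiclassical measures of $\cL_\alpha$ is weak-* closed. To see this, let $\mu_k\to\mu$ with each $\mu_k$ a semiclassical measure, and fix operators $A_1,A_2,\ldots$ whose symbols are dense in $C(X)$. Choose $M_k\geq k$ and normalized $u_k\in\cE(M_k)$ with $|\langle A_iu_k,u_k\rangle-\mu_k(\sigma(A_i))|\leq1/k$ for $i\leq k$. Any convergent subsequence of $u_k$ then converges to $\mu$.

\section{Proof of Theorem \ref{theo:1}}
We write $\Psi_j\coloneqq\Psi_{p_j,q_j}$ and, in Step 3, $\Psi_j'\coloneqq\Psi_{p_j+m,\,q_j-l}$.

\step{1}{Reduction to $e=e_1$, $f=e_2$}
The group $\operatorname{U}(n+1)$ acts on $\Sph$ by isometries and is transitive on orthonormal pairs. The lift of $g\in\operatorname{U}(n+1)$ to $X$ is $(v,w)\mapsto(gv,gw)$, which commutes with $\Phi_\theta$. Principal symbols transform by this lift, so we may take $e,f$ to be the first two coordinate vectors. Then $\Psi_{p,q}=C_{p,q}\,z_1^p\,\overline{z}_2^{\,q}$.

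\step{2}{A single coherent state}
Let $\mu$ be the limit of a subsequence of $\Psi_j$. The operator $J_k\coloneqq z_k\partial_{z_k}-\overline z_k\partial_{\overline z_k}$ is $-i$ times the generator of rotation in the $k$th coordinate. Its principal symbol on $X$ is
\[
\Im(\zeta_k\overline z_k)=|v_k|^2-|w_k|^2 .
\]
We have $J_1\Psi_j=p_j\Psi_j$ and $J_2\Psi_j=-q_j\Psi_j$. Therefore the order zero operators $(N+1)^{-1}J_1-r$ and $(N+1)^{-1}J_2+1-r$ send $\Psi_j$ to $o(1)$ in $L^2$. By \eqref{eq:norm},
\[
|v_1|^2-|w_1|^2=r,\qquad |w_2|^2-|v_2|^2=1-r\qquad\text{on }\operatorname{supp}\mu .
\]
Adding these equations gives $|v_1|^2+|w_2|^2\geq1$. Since $|v|^2+|w|^2=1$, all other coordinates of $v$ and $w$ vanish, and so $|v_1|^2=r$ and $|w_2|^2=1-r$. Thus $\mu$ is carried by the $\mathbb{T}^2$-orbit of $\xi$.

Each $\Psi_j$ is an eigenvector of $U_\theta$, so $\mu$ is $\mathbb{T}^2$-invariant by \eqref{eq:egorov}. The only invariant probability measure on the orbit is $\lambda_\xi$. As the subsequence was arbitrary, the whole sequence converges to $\lambda_\xi$.

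\step{3}{Interference of two coherent states}
Let $0<r<1$. Then $q_j\to\infty$, so $\Psi_j'$ is defined for large $j$, and it converges to $\lambda_\xi$ by Step 2. There are constants $b_j>0$ with
\begin{equation}\label{eq:ratio}
\overline z_2^{\,l}\,\Psi_j'=b_j\,z_1^m\,\Psi_j .
\end{equation}
The base point of $\Phi_\theta\xi$ has $z_1=\sqrt r\,e^{i\theta_1}$ and $\overline z_2=\sqrt{1-r}\,e^{i\theta_2}$. Taking norms in \eqref{eq:ratio} and using \eqref{eq:norm}, we find that $b_j\to b\coloneqq(1-r)^{l/2}r^{-m/2}$.

Choose $\chi\in C^\infty(\Sph)$ that equals $1$ at all of these base points and vanishes near $\{z_2=0\}$. Then $h\coloneqq b\,\chi\,z_1^m\,\overline z_2^{\,-l}$ is smooth, and its value at the base point of $\Phi_\theta\xi$ is $e^{i(m\theta_1-l\theta_2)}$. By \eqref{eq:norm} and \eqref{eq:ratio},
\[
\Psi_j'=\chi\Psi_j'+o(1)=h\Psi_j+o(1)\qquad\text{in }L^2 .
\]
The sequence in the theorem is normalized, because $\Psi_j\perp\Psi_j'$, and it equals $(\cos\beta+h\sin\beta)\Psi_j+o(1)$. Hence it converges to $|\cos\beta+h\sin\beta|^2\lambda_\xi$. At $\Phi_\theta\xi$ this density is $1+\sin2\beta\,\cos(m\theta_1-l\theta_2)$, as required.\qed

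\section{Proof of Theorems \ref{theo:2} and \ref{theo:3}}
Both theorems follow from one analytic statement and two arithmetic ones.

\begin{prop}\label{prop:criterion}
For either parity of $n+\alpha$, a probability measure $\mu$ is a semiclassical measure of $\cL_\alpha$ if and only if it is admissible and some sequence $M_j\to\infty$ satisfies \textup{(A)} and \textup{(B)}.
\end{prop}

\begin{lem}\label{lem:obstruction}
Suppose that $\mu$ is admissible and that $M_j\to\infty$ satisfies \textup{(A)}. Then $\mu$ has at most two levels, and if it has two, their product is not a square. In particular, $\cR(\mu)$ is finite and distinct resonances have distinct ratios $m/l$. If $n+\alpha$ is odd, every resonance is balanced.
\end{lem}

\begin{lem}\label{lem:construction}
Let $\cR$ be one of the following sets of pairs of positive integers:
\begin{enumerate}
\item for $n+\alpha$ even, all $(m,l)$ with $ml\in\{\kappa_1,\kappa_2\}$, where $\kappa_1\kappa_2$ is not a square;
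\item for $n+\alpha$ odd, all balanced $(m,l)$ with $ml=4^\nu\kappa$, where $\nu\geq0$ and $\kappa$ is odd.
\end{enumerate}
Then there is a sequence $M_j\to\infty$ such that each pair in $\cR$ occurs at $M_j$ for all large $j$, and the distance in \textup{(B)} tends to zero for every $r\in[0,1]$.
\end{lem}

Assume these for the moment. Proposition \ref{prop:criterion} and Lemma \ref{lem:obstruction} give the necessity in both theorems, and the proposition alone gives the sufficiency of case (2) of Theorem \ref{theo:3}. In each remaining case, $\cR(\mu)$ lies in one of the sets of Lemma \ref{lem:construction}. Indeed, if $\mu$ has no level we may use the level $1$, and if $n+\alpha$ is even we may complete a single level $\kappa_1$ by $\kappa_2=2\kappa_1$. The resulting sequence satisfies (A) and (B), so $\mu$ is a semiclassical measure by Proposition \ref{prop:criterion}. It remains to prove the three statements, and we begin with the arithmetic.

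\begin{proof}[Proof of Lemma \ref{lem:obstruction}]
Suppose that $(m,l)$ occurs at $M$, and put $\kappa\coloneqq ml$. The equation $(x+2m)(y-2l)=xy$ is equivalent to
\begin{equation}\label{eq:line}
my-lx=2ml .
\end{equation}
With $Z\coloneqq my-\kappa=lx+\kappa$, we have $(Z+\kappa)(Z-\kappa)=\kappa xy$, that is,
\begin{equation}\label{eq:square}
Z^2=\kappa(M+\kappa).
\end{equation}

If $\mu$ had three levels $\kappa_1,\kappa_2,\kappa_3$, then
\[
\kappa_1\kappa_2\kappa_3(M_j+\kappa_1)(M_j+\kappa_2)(M_j+\kappa_3)
\]
would be a square for all large $j$. This contradicts Siegel's theorem \cite{S26}: if $F$ is a cubic polynomial with integer coefficients and distinct roots, then $Y^2=F(M)$ has only finitely many integer solutions.

Next suppose that $\mu$ has two levels with $\kappa_1\kappa_2=k^2$. The corresponding integers $Z_1,Z_2$ in \eqref{eq:square} satisfy
\[
(\kappa_2Z_1)^2-(kZ_2)^2=\kappa_1\kappa_2^2(\kappa_1-\kappa_2)\neq0 .
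\]
A fixed nonzero integer is a difference of two squares in only finitely many ways, which again contradicts $M_j\to\infty$. Two distinct pairs with the same ratio $m/l$ have distinct levels whose product is a square, so they cannot both be resonances.

Finally, let $n+\alpha$ be odd, so that $x$ and $y$ are odd. If $m$ and $l$ had different $2$-adic valuations, the left side of \eqref{eq:line} would have the smaller of the two valuations. The right side has a strictly larger one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:construction}]
By \eqref{eq:xy}, any factorization $M=xy$ with $x,y\geq2n$ and $x\equiv y\equiv n+\alpha\pmod 2$ gives a point of $\Lambda(M)$. All the factors below tend to infinity with $j$, so only their parity needs checking.

\step{1}{The sequence $M_j$ for $n+\alpha$ even}
Put $d\coloneqq\kappa_1\kappa_2$. Since $36d$ is not a square, Pell's equation $a^2-db^2=1$ has a solution $(a_0,b_0)$ in positive integers with $6\mid b_0$. Then $a_0>1$ is coprime to $6$. Let $k\coloneqq3a_0$, and define further solutions by
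\[
a_{j+1}+b_{j+1}\sqrt d\coloneqq\big(a_j+b_j\sqrt d\,\big)^k .
\]
Because $k$ is odd, the binomial theorem gives
\[
a_{j+1}\equiv k\,a_j\,(db_j^2)^{(k-1)/2}\pmod{a_j^3},\qquad b_{j+1}\equiv k\,a_j^{k-1}\,b_j\pmod{b_j^3}.
\]
By induction, $a_0^{j+1}\mid a_j$ and $3^{j+1}\mid b_j$. We set
\begin{equation}\label{eq:Mj}
M_j\coloneqq4\kappa_1\kappa_2\,a_jb_j\,(a_j+\kappa_1b_j)(a_j+\kappa_2b_j),\qquad s_j\coloneqq\kappa_2b_j(a_j+\kappa_1b_j).
\end{equation}
Pell's equation says precisely that $s_j+1=a_j(a_j+\kappa_2b_j)$. Hence $M_j=4\kappa_1s_j(s_j+1)$. If $ml=\kappa_1$, then
\[
M_j=(2ms_j)\cdot\big(2l(s_j+1)\big)=\big(2m(s_j+1)\big)\cdot(2ls_j).
\]
These are factorizations into even factors that differ by $(2m,-2l)$, so $(m,l)$ occurs at $M_j$. The formula for $M_j$ in \eqref{eq:Mj} is symmetric in $\kappa_1$ and $\kappa_2$, so the pairs with $ml=\kappa_2$ occur as well.

For Step 3 we put $x_j\coloneqq2\kappa_1s_j$, $y_j\coloneqq2(s_j+1)$, and $g\coloneqq a_0$.

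\step{2}{The sequence $M_j$ for $n+\alpha$ odd}
By the Chinese remainder theorem, there are odd integers $s_j\to\infty$ with $3^j\mid s_j$ and $5^j\mid s_j+2^{\nu+1}$. Set $M_j\coloneqq\kappa s_j(s_j+2^{\nu+1})$. Each pair in $\cR$ has the form $(m,l)=(2^\nu m',2^\nu l')$ with $m'l'=\kappa$, and
\[
M_j=(m's_j)\cdot\big(l'(s_j+2^{\nu+1})\big)=\big(m'(s_j+2^{\nu+1})\big)\cdot(l's_j).
\]
These are factorizations into odd factors that differ by $(2m,-2l)$, so $(m,l)$ occurs at $M_j$.

In this case we put $x_j\coloneqq\kappa s_j$, $y_j\coloneqq s_j+2^{\nu+1}$, and $g\coloneqq5$.

\step{3}{Factorizations of every shape}
In both cases $M_j=x_jy_j$, both factors have the parity of $n+\alpha$, and $x_j/y_j$ tends to a limit $L>0$. Moreover $3^j\mid x_j$ and $g^j\mid y_j$, where $g>1$ is coprime to $6$. Fix integers $h,i\geq0$. For large $j$,
\[
M_j=\big(x_j\,g^i\,3^{-h}\big)\cdot\big(y_j\,3^h\,g^{-i}\big)
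\]
is another factorization into integers of the same parity. The corresponding points of $\Lambda(M_j)$ satisfy $p/q\to L\,(g^i/3^h)^2$. Since $\log g/\log3$ is irrational, the numbers $g^i/3^h$ are dense in $(0,\infty)$. So the distance in (B) tends to zero for a dense set of $r\in[0,1]$. That distance is $1$-Lipschitz in $r$, so it tends to zero for every $r\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
We first derive the conditions from a sequence of eigenfunctions, and then construct eigenfunctions from the conditions.

\step{1}{The conditions are necessary}
Let $u_j\in\cE(M_j)$ converge to $\mu$. Given $a\in C^\infty(X)$, extended homogeneously of degree zero, take an operator $B$ of order $-1$ with principal symbol $|\zeta|^{-1}a$. Since $|\zeta|$ Poisson commutes with the symbol of $\cL_\alpha$, the order zero operator $i[\cL_\alpha,B]$ has principal symbol $\partial_t(a\circ G_t)|_{t=0}$ on $X$. Its expectation in $u_j$ vanishes, so $\mu$ is $G_t$-invariant.

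Let $\Pi_{p,q}$ be the orthogonal projection onto $\cH_{p,q}$, understood to be zero if an index is negative. Let $A$ have order zero and symbol $a$. By \eqref{eq:egorov} and dominated convergence,
\begin{align*}
\mu_{m,l}(a)&=\lim_{j\to\infty}\int_{\mathbb{T}^2}e^{-i(m\theta_1-l\theta_2)}\langle AU_\theta u_j,U_\theta u_j\rangle\,d\theta\\
&=\lim_{j\to\infty}\sum_{(p,q)\in\Lambda(M_j)}\langle A\,\Pi_{p,q}u_j,\Pi_{p+m,\,q-l}u_j\rangle .
\end{align*}
The sum is zero unless $(m,l)$ occurs at $M_j$. This proves (A). On the curve $xy=M$ with $x,y>0$, one coordinate strictly decreases when the other increases. So no $(m,l)\neq(0,0)$ with $ml\leq0$ occurs at any $M\geq1$, and $\mu$ is admissible by Lemma \ref{lem:fourier}.

For (B), consider the self-adjoint order zero operator $R\coloneqq P(N+1)^{-1}$. It has principal symbol $\rho$ and equals $p/(p+q+1)$ on $\cH_{p,q}$. We have $\langle\chi(R)u_j,u_j\rangle\to\mu(\chi\circ\rho)$ for polynomials $\chi$, and hence for all $\chi\in C([0,1])$. Suppose that the distance in (B) does not tend to zero for some $r$. Then there is a continuous $\chi\geq0$ with $\chi(r)>0$ such that $\chi(R)u_j=0$ along a subsequence. Thus $\mu(\chi\circ\rho)=0$, and so $r\notin\rho(\operatorname{supp}\mu)$.

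\step{2}{Approximation by measures on finitely many orbits}
Now let $\mu$ be admissible, and let $M_j$ satisfy (A) and (B). By Lemma \ref{lem:obstruction}, the set $\cR\coloneqq\cR(\mu)$ is finite, and the slices
\[
X_{m,l}\coloneqq\{\rho=m/(m+l)\},\qquad (m,l)\in\cR,
\]
are pairwise disjoint. Let $\cD$ be the set consisting of
\begin{itemize}
\item the measures $\lambda_\xi$ with $\rho(\xi)\in\rho(\operatorname{supp}\mu)$,
\item the measures $\lambda_{\xi,c}^{m,l}$ with $(m,l)\in\cR$, $\xi\in X_{m,l}$, and $c\in[0,1]$.
\end{itemize}
We claim that $\mu$ lies in the weak-* closed convex hull of $\cD$. By the Hahn--Banach theorem, it is enough to prove that
\begin{equation}\label{eq:HB}
\mu(a)\leq\sup_{\lambda\in\cD}\lambda(a)\qquad\text{for all real }a\in C(X).
\end{equation}

Put $F_{m,l}\coloneqq\mathbf{1}_{X_{m,l}}\,a_{m,l}$. Since $a_{-m,-l}=\overline{a_{m,l}}$, Lemma \ref{lem:fourier} and \eqref{eq:equivariant} give
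\begin{equation}\label{eq:expansion}
\mu(a)=\mu(a_{0,0})+\sum_{(m,l)\in\cR}2\,\Re\,\mu(F_{m,l}).
\end{equation}
Fix $(m,l)\in\cR$ and write $F\coloneqq F_{m,l}$. For $k\in\mathbb{Z}$, define $H_k\coloneqq|F|\,(F/|F|)^k$ where $F\neq0$, and $H_k\coloneqq0$ elsewhere. By \eqref{eq:equivariant} we have $(H_k)_{km,kl}=H_k$, so $\mu(H_k)=\mu_{km,kl}(H_k)$. For $k\geq2$ the pair $(km,kl)$ has the same ratio as $(m,l)$, so it is not a resonance. Hence $\mu(H_k)=0$ for $k\geq2$, and by conjugation for $k\leq-2$. Positivity of the Poisson kernel now gives, for $0<t<1$,
\[
0\leq\mu\Big(\sum_{k\in\mathbb{Z}}(-t)^{|k|}H_k\Big)=\mu(|F|)-2t\,\Re\,\mu(F).
\]
Letting $t\to1$ and substituting in \eqref{eq:expansion}, we obtain
\begin{equation}\label{eq:upper}
\mu(a)\leq\int_X\Big(a_{0,0}+\sum_{(m,l)\in\cR}|F_{m,l}|\Big)\,d\mu .
\end{equation}

Let $\xi\in\operatorname{supp}\mu$. If $\xi$ lies in none of the slices, the integrand in \eqref{eq:upper} at $\xi$ is $a_{0,0}(\xi)=\lambda_\xi(a)$. Otherwise $\xi$ lies in exactly one slice $X_{m,l}$. By \eqref{eq:equivariant}, its orbit contains a point $\xi'$ with $a_{m,l}(\xi')=|a_{m,l}(\xi)|$, and the integrand at $\xi$ is
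\[
a_{0,0}(\xi')+\Re\,a_{m,l}(\xi')=\lambda^{m,l}_{\xi',1}(a).
\]
This proves \eqref{eq:HB}.

The members of $\cD$ carried by a given $\mathbb{T}^2$-orbit form a convex set. Off the slices there is at most one. On an orbit in $X_{m,l}$, they are exactly the measures with density $1+\Re(b\,e^{i(m\theta_1-l\theta_2)})$, where $b\in\mathbb{C}$ and $|b|\leq1$. Grouping terms by orbit, we conclude that $\mu$ is a weak-* limit of convex combinations
\begin{equation}\label{eq:convex}
\sum_{k=1}^Kt_k\lambda_k,\qquad \lambda_k\in\cD\text{ carried by pairwise distinct orbits}.
\end{equation}

\step{3}{Superposition}
Each $\lambda\in\cD$ is the limit of a normalized sequence in the spaces $\cE(M_j)$. For $\lambda_\xi$ this follows from (B) and Theorem \ref{theo:1}. For $\lambda^{m,l}_{\xi,c}$, condition (A) provides points $(p_j,q_j)$ and $(p_j+m,q_j-l)$ of $\Lambda(M_j)$. Equation \eqref{eq:line} shows that $p_j/(p_j+q_j)\to m/(m+l)=\rho(\xi)$, so the second part of Theorem \ref{theo:1} applies.

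Given \eqref{eq:convex}, choose $u_j^k\in\cE(M_j)$ converging to $\lambda_k$, and set
\[
u_j\coloneqq\sum_{k=1}^K\sqrt{t_k}\,u_j^k\in\cE(M_j).
\]
Distinct orbits are disjoint compact sets, so Lemma \ref{lem:cross} below shows that $\langle Au_j^k,u_j^{k'}\rangle\to0$ for $k\neq k'$. Consequently
\[
\langle Au_j,u_j\rangle\to\sum_{k=1}^Kt_k\lambda_k(\sigma(A))
\]
for every $A$ of order zero. In particular $\lVert u_j\rVert\to1$, and after normalizing we see that \eqref{eq:convex} is a semiclassical measure. The set of semiclassical measures is weak-* closed, so it contains $\mu$.
\end{proof}

\begin{rem}\label{rem:pell}
Let $\cR$ be a set of pairs with two levels $\kappa_1,\kappa_2$ whose product is not a square, and suppose that all its members occur at one integer $M\geq1$. Then they occur together at infinitely many integers. To see this, let $Z_1,Z_2>0$ be the integers in \eqref{eq:square}. Suitable powers of the fundamental solution give infinitely many positive solutions of $a^2-\kappa_1\kappa_2b^2=1$ with $a\equiv1$ and $b\equiv0$ modulo $2\kappa_1\kappa_2$. The substitution
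\[
(Z_1,Z_2)\mapsto(aZ_1+\kappa_1bZ_2,\ aZ_2+\kappa_2bZ_1)
\]
preserves $\kappa_2Z_1^2-\kappa_1Z_2^2$, and hence the equality $Z_1^2/\kappa_1-\kappa_1=Z_2^2/\kappa_2-\kappa_2$. For $(m,l)\in\cR$ of level $\kappa_i$, it also preserves the integrality and the parity of $x=Z_i/l-m$ and $y=Z_i/m+l$. These satisfy \eqref{eq:line} and $xy=Z_i^2/\kappa_i-\kappa_i$, which proves the claim.

Moreover, (A) implies the convergence in (B) at the values $r=m/(m+l)$, as we saw in Step 3. The only issue that Theorem \ref{theo:3} leaves to (B) is therefore which other values of $\rho$ a measure with two levels can charge.
\end{rem}

The last lemma is the standard orthogonality property of defect measures, which goes back to G\'erard. The cutoff argument below is the one in \cite[Lemma 3.1]{Lo23}.

\begin{lem}\label{lem:cross}
If $u_j$ and $u_j'$ converge to measures $\mu$ and $\mu'$ with disjoint supports, then $\langle Au_j,u_j'\rangle\to0$ for every $A$ of order zero.
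\end{lem}
\begin{proof}
Choose $B$ of order zero with $\sigma(B)=0$ on $\operatorname{supp}\mu$ and $\sigma(B)=1$ on $\operatorname{supp}\mu'$. Then
\[
|\langle Au_j,u_j'\rangle|\leq\lVert BAu_j\rVert+\lVert A\rVert\,\lVert(I-B^*)u_j'\rVert ,
\]
and both terms tend to zero by \eqref{eq:norm}.
\end{proof}

\begin{thebibliography}{CHT18}

\bibitem[AM10]{AM10} D. Azagra and F. Maci\`a, \emph{Concentration of symmetric eigenfunctions}, Nonlinear Anal. \textbf{73} (2010), 683--688.

\bibitem[AR23]{AR23} V. Arnaiz and G. Rivi\`ere, \emph{Quantum limits of perturbed sub-Riemannian contact Laplacians in dimension 3}, arXiv:2306.10757.

\bibitem[C14]{C14} T. H. Chan, \emph{Factors of almost squares and lattice points on circles}, arXiv:1406.2230.

\bibitem[CHT18]{CHT18} Y. Colin de Verdi\`ere, L. Hillairet, and E. Tr\'elat, \emph{Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity and quantum limits in the 3-dimensional contact case}, Duke Math. J. \textbf{167} (2018), 109--174.

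\bibitem[F72]{F72} G. B. Folland, \emph{The tangential Cauchy--Riemann complex on spheres}, Trans. Amer. Math. Soc. \textbf{171} (1972), 83--133.

\bibitem[G91]{G91} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem[J97]{J97} D. Jakobson, \emph{Quantum limits on flat tori}, Ann. of Math. (2) \textbf{145} (1997), 235--266.

\bibitem[JZ99]{JZ99} D. Jakobson and S. Zelditch, \emph{Classical limits of eigenfunctions for some completely integrable systems}, in: Emerging Applications of Number Theory, IMA Vol. Math. Appl. \textbf{109}, Springer, 1999, 329--354.

\bibitem[Le20]{L20} C. Letrouit, \emph{Quantum limits of sub-Laplacians via joint spectral calculus}, arXiv:2007.00910.

\bibitem[Lo23]{Lo23} N. Lohr, \emph{Semiclassical measures of eigenfunctions of the attractive Coulomb operator}, arXiv:2303.09640.

\bibitem[M08]{M08} F. Maci\`a, \emph{Some remarks on quantum limits on Zoll manifolds}, Comm. Partial Differential Equations \textbf{33} (2008), 1137--1146.

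\bibitem[R23]{R23} G. Rivi\`ere, \emph{Asymptotic regularity of sub-Riemannian eigenfunctions in dimension 3: the periodic case}, arXiv:2311.02990.

\bibitem[S26]{S26} C. L. Siegel (published under the name X), \emph{The integer solutions of the equation $y^2=ax^n+bx^{n-1}+\cdots+k$}, J. London Math. Soc. \textbf{1} (1926), 66--68.

\bibitem[T11]{T11} M. E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Applied Mathematical Sciences \textbf{116}, Springer, 2011.

\end{thebibliography}

\end{document}
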